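\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\Mt}{\mathbb{M}}
\newcommand{\Et}{\mathbb{E}}
\newcommand{\der}{\vartriangleright}
\newcommand{\tuple}[1]{\langle #1\rangle}

\title{Many-valued semantics for combined logics\\ with a single cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Caleiro and Marcelino on combining two logics given by partial non-deterministic matrices. For multiple-conclusion logics, the combination is characterized by the strict product of the matrices. For single-conclusion logics, it is characterized by the strict product of their $\omega$-powers, or of the matrices themselves when these are saturated.

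Both cases follow from one observation: an inference that has every formula among its premises or conclusions is valid in a strict product only if it is a substitution instance of an inference valid in a factor. The proof needs no bivaluations, no meet-closures, and no extension of logics or matrices to a larger language.
\end{abstract}

\section{Introduction}

The fibring of two logics is the weakest logic, in their joint language, that contains them both~\cite{gabbay}. A calculus for it is easy to find, since one just pools the rules of the components. Building a semantics for it from semantics for the components took much longer. For single-conclusion logics with no common connectives, this was done by Marcelino and Caleiro~\cite{disjoint} (see also~\cite{fragments}), using the non-deterministic matrices of~\cite{avronlev}. The general problem was solved by Caleiro and Marcelino in~\cite{modular}, using the partial non-deterministic matrices (PNmatrices) of~\cite{baaz}. Their main result has three parts\footnote{Statements of~\cite{modular} are numbered as in the accepted version on arXiv.}. The combination of the multiple-conclusion logics of two PNmatrices is the logic of their strict product (Theorem~12). The same is true of single-conclusion logics if the PNmatrices are saturated (Theorem~21), and it becomes true for arbitrary PNmatrices once they are replaced by their $\omega$-powers (Theorem~25).

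The proof in~\cite{modular}, the only one we know in this generality, determines the models of the combined logic and then compares them with those of the product. Logics, sets of bivaluations and PNmatrices are each extended to the joint language, and the three extensions are checked to agree. A multiple-conclusion logic is characterized by exactly one set of bivaluations~\cite{ss}, so the combination corresponds to an intersection of such sets (Proposition~8), which the product is shown to induce (Lemma~11). Uniqueness fails for single-conclusion logics, and the analysis is therefore repeated with meet-closures (Proposition~16). Saturation must then be carried over to the joint language, related to meet-closure (Lemma~20), and established for $\omega$-powers (Lemma~24).\smallskip

In this paper we prove all three parts, under the same hypotheses, without determining the models of the combined logic. We simply take an inference that is valid in the product, and derive it. Call an inference \emph{exhaustive} if every formula is one of its premises or conclusions. In general, countermodels found in the two factors cannot be paired, because they may disagree on which of the remaining formulas are designated. For an exhaustive inference there are no remaining formulas. It follows that a valid exhaustive inference of the product is just a substitution instance of a valid inference of one factor. This statement serves both kinds of logic. A multiple-conclusion inference follows from exhaustive ones by a single cut. A single-conclusion inference calls for only one exhaustive inference, which has the theory generated by the premises on the left and its complement on the right.

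The constructions used are not ours. Replacing foreign subformulas by variables, pairing valuations, and listing countermodels along the coordinates of a power all occur in~\cite{disjoint,fragments,modular}. Partitions of the language and common theories occur in Corollaries~9 and~17 of~\cite{modular}, where they are obtained from the analysis of bivaluations. Our contribution is to isolate the statement about exhaustive inferences, and to show that it replaces that analysis altogether. The argument also has a first-order precedent: Tinelli and Harandi~\cite{tinelli} justify the Nelson--Oppen procedure~\cite{nelson} by settling every shared equality before consulting either theory.\smallskip

Section~\ref{sec:logics} collects the definitions. Section~\ref{sec:semantics} contains the proof, which consists of two lemmas and two theorems and relies on no outside result, together with two examples that are not needed for it. Section~\ref{sec:conclusion} closes with some remarks on the scope of the argument.

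\section{Logics and combinations}\label{sec:logics}

We work in the setting of~\cite{modular}, of which we recall only what is needed.

\subsection{Syntax}

A \emph{signature} $\Sigma$ provides a countable set $\Sigma^{(n)}$ of $n$-place connectives for each $n\in\nats=\{0,1,2,\dots\}$. Over a fixed denumerable set $P$ of variables, it generates the denumerable set of \emph{formulas} $L_\Sigma(P)$. A \emph{substitution} is a map $\sigma:P\to L_\Sigma(P)$, and we write $A^\sigma$ and $\Gamma^\sigma$ for the result of applying it to a formula $A$ or to a set of formulas $\Gamma$. An \emph{inference} is a pair $\tuple{\Gamma,\Delta}$ of possibly infinite sets of formulas, and each $\tuple{\Gamma^\sigma,\Delta^\sigma}$ is an \emph{instance} of it.

\subsection{Consequence relations}

A \emph{multiple-conclusion logic} $\tuple{\Sigma,\der}$ is given by a set $\der$ of inferences over $L_\Sigma(P)$ that satisfies \emph{overlap}, \emph{dilution}, \emph{cut} and \emph{substitution invariance}:
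\begin{itemize}
\item[(O)] $\Gamma\der\Delta$ whenever $\Gamma\cap\Delta\neq\emptyset$;
\item[(D)] $\Gamma\der\Delta$ implies $\Gamma\cup\Gamma'\der\Delta\cup\Delta'$;
\item[(C)] for any set of formulas $\Omega$, if $\Gamma\cup\Theta\der(\Omega\setminus\Theta)\cup\Delta$ for all $\Theta\subseteq\Omega$, then $\Gamma\der\Delta$;
\item[(S)] $\Gamma\der\Delta$ implies $\Gamma^\sigma\der\Delta^\sigma$.
\end{itemize}

A \emph{single-conclusion logic} $\tuple{\Sigma,\vdash}$ is given by a relation between sets of formulas and formulas that satisfies the usual Tarskian conditions\footnote{The definition in~\cite{modular} asks instead that the relation `$\Gamma\vdash A$ for some $A\in\Delta$' be a multiple-conclusion logic. This is equivalent: (C) follows from (R) and (T) by taking $\Theta=\{B\in\Omega:\Gamma\vdash B\}$, (T) follows from (D) and (C) by taking $\Omega=\Delta$, and the other conditions are immediate.}:
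\begin{itemize}
\item[(R)] $\Gamma\vdash A$ whenever $A\in\Gamma$;
\item[(T)] if $\Gamma\vdash B$ for all $B\in\Delta$, and $\Delta\vdash A$, then $\Gamma\vdash A$;
\item[(S)] $\Gamma\vdash A$ implies $\Gamma^\sigma\vdash A^\sigma$.
\end{itemize}
A set of formulas is a \emph{theory} if it contains all its consequences, and a theory is \emph{consistent} if it is not the whole language. By (R) and (T), the set $\Gamma^\vdash=\{A:\Gamma\vdash A\}$ is a theory containing $\Gamma$.

\begin{definition}
Let $\tuple{\Sigma_1,\propto_1}$ and $\tuple{\Sigma_2,\propto_2}$ be logics of the same kind, single or multiple-conclusion. Their \emph{combination} $\tuple{\Sigma_1,\propto_1}\bullet\tuple{\Sigma_2,\propto_2}$ is the least logic of that kind over $\Sigma_1\cup\Sigma_2$ that contains $\propto_1$ and $\propto_2$.
\end{definition}

\subsection{Semantics}

A \emph{$\Sigma$-PNmatrix} $\Mt=\tuple{V,D,\cdot_\Mt}$ consists of a set $V$ of truth-values, a set $D\subseteq V$ of designated values, and a map $c_\Mt:V^n\to\wp(V)$ for each $c\in\Sigma^{(n)}$. Empty outputs are allowed. A \emph{valuation} of $\Mt$ is a map $v:L_\Sigma(P)\to V$ such that
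$$v(c(A_1,\dots,A_n))\in c_\Mt(v(A_1),\dots,v(A_n))$$
for every formula $c(A_1,\dots,A_n)$. It \emph{designates} $A$ if $v(A)\in D$. It is a \emph{countermodel} to $\tuple{\Gamma,\Delta}$ if it designates every formula of $\Gamma$ and no formula of $\Delta$. An inference with no countermodel is \emph{valid} in $\Mt$, written $\Gamma\der_\Mt\Delta$. We write $\Gamma\vdash_\Mt A$ for $\Gamma\der_\Mt\{A\}$.

Both $\tuple{\Sigma,\der_\Mt}$ and $\tuple{\Sigma,\vdash_\Mt}$ are logics. Conditions (O), (D), (R) and (T) are clear. For (C), a countermodel $v$ to $\tuple{\Gamma,\Delta}$ refutes the hypothesis with $\Theta=\Omega\cap v^{-1}(D)$. For (S), a countermodel $v$ to $\tuple{\Gamma^\sigma,\Delta^\sigma}$ gives the countermodel $A\mapsto v(A^\sigma)$ to $\tuple{\Gamma,\Delta}$.

\section{Semantics of combinations}\label{sec:semantics}

For $k\in\{1,2\}$, fix a signature $\Sigma_k$ and a $\Sigma_k$-PNmatrix $\Mt_k=\tuple{V_k,D_k,\cdot_{\Mt_k}}$. The signatures may overlap, and the PNmatrices are arbitrary. We write $L_k=L_{\Sigma_k}(P)$ and $L=L_{\Sigma_1\cup\Sigma_2}(P)$.

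\subsection{The multiple-conclusion case}

Let $\pi_k:V_1\times V_2\to V_k$ be the projections.

\begin{definition}[\cite{disjoint,modular}]\label{def:product}
The \emph{strict product} $\Mt_1\ast\Mt_2=\tuple{V_\ast,D_\ast,\cdot_\ast}$ is the $(\Sigma_1\cup\Sigma_2)$-PNmatrix with
$$V_\ast=\{(x,y)\in V_1\times V_2: x\in D_1\text{ iff }y\in D_2\},\qquad D_\ast=D_1\times D_2,$$
in which $c_\ast(z_1,\dots,z_n)$ is the set of all $z\in V_\ast$ such that
$$\pi_k(z)\in c_{\Mt_k}(\pi_k(z_1),\dots,\pi_k(z_n))\quad\text{for each $k$ with }c\in\Sigma_k^{(n)}.$$
\end{definition}

By this definition, if $v$ is a valuation of the product, then the restriction of $\pi_k\circ v$ to $L_k$ is a valuation of $\Mt_k$ that designates the same formulas of $L_k$ as $v$. Hence
\begin{equation}\label{eq:sound}
{\der_{\Mt_k}}\subseteq{\der_{\Mt_1\ast\Mt_2}}\qquad\text{for }k\in\{1,2\}.
\end{equation}

An inference $\tuple{\Gamma,\Delta}$ is \emph{exhaustive} if $\Gamma\cup\Delta=L$. For such inferences, the product validates nothing new.

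\begin{lemma}\label{lem:exhaustive}
Every exhaustive inference valid in $\Mt_1\ast\Mt_2$ is an instance of an inference valid in $\Mt_1$ or in $\Mt_2$.
\end{lemma}

\begin{proof}
As $P$ and $L$ are both denumerable, we may index the variables by the formulas, without repetitions, as $P=\{p_A:A\in L\}$. Let $\sigma(p_A)=A$, and define $s_k:L\to L_k$ by
$$s_k(A)=\begin{cases}
c(s_k(A_1),\dots,s_k(A_n)) & \text{if }A=c(A_1,\dots,A_n)\text{ with }c\in\Sigma_k^{(n)},\\
p_A & \text{otherwise.}
\end{cases}$$
By induction on $A$, we have $s_k(A)^\sigma=A$. Any inference $\tuple{\Gamma,\Delta}$ is therefore an instance of $\tuple{s_k(\Gamma),s_k(\Delta)}$, for both values of $k$.

Let $\tuple{\Gamma,\Delta}$ be exhaustive, and suppose that $\tuple{s_k(\Gamma),s_k(\Delta)}$ has a countermodel $v_k$ in $\Mt_k$ for both values of $k$. It suffices to show that
$$v(A)=\bigl(v_1(s_1(A)),\,v_2(s_2(A))\bigr)$$
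defines a countermodel to $\tuple{\Gamma,\Delta}$ in the product. Both coordinates of $v(A)$ are designated if $A\in\Gamma$, and neither is if $A\in\Delta$. There are no other formulas, so $v$ maps $L$ into $V_\ast$. Finally, if $A=c(A_1,\dots,A_n)$ with $c\in\Sigma_k^{(n)}$, then
$$v_k(s_k(A))=v_k\bigl(c(s_k(A_1),\dots,s_k(A_n))\bigr)\in c_{\Mt_k}\bigl(v_k(s_k(A_1)),\dots,v_k(s_k(A_n))\bigr).$$
This is the condition in Definition~\ref{def:product}, so $v$ is a valuation.
\end{proof}

One cut now gives Theorem~12 of~\cite{modular}.

\begin{theorem}\label{thm:multiple}
For all PNmatrices $\Mt_1$ and $\Mt_2$,
$$\tuple{\Sigma_1,\der_{\Mt_1}}\bullet\tuple{\Sigma_2,\der_{\Mt_2}}=\tuple{\Sigma_1\cup\Sigma_2,\der_{\Mt_1\ast\Mt_2}}.$$
\end{theorem}

\begin{proof}
By~\eqref{eq:sound}, the logic of the product contains $\der_{\Mt_1}$ and $\der_{\Mt_2}$. Let $\tuple{\Sigma_1\cup\Sigma_2,\der}$ be any logic containing them, and suppose that $\Gamma\der_{\Mt_1\ast\Mt_2}\Delta$. For each $\Theta\subseteq L$, the inference $\tuple{\Gamma\cup\Theta,(L\setminus\Theta)\cup\Delta}$ is exhaustive, and it is valid in the product by dilution. It thus belongs to $\der$, by Lemma~\ref{lem:exhaustive} and~(S). By~(C), $\Gamma\der\Delta$.
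\end{proof}

The countability of the signatures was used only to give each formula its own variable. Some assumption of this kind is unavoidable, in line with a warning in~\cite{modular}.

\begin{example}\label{ex:uncountable}(Too few variables).\\
For this example only, let $\Sigma_2$ consist of an uncountable set $C$ of $0$-place connectives. Let $\Mt_2$ have values $0$ and $1$, designate $1$, and interpret each $c\in C$ as $\{0,1\}$. Let $\Sigma_1$ consist of one $2$-place connective $\approx$. For a set $X\supseteq\{0,1\}$, let $\Et_X$ have $X$ as its set of values, designate only $1$, and interpret $x\approx y$ as $\{1\}$ if $x=y$, and as $\{0\}$ otherwise. Take $\Mt_1=\Et_\nats$ and $\Delta=\{c\approx d: c,d\in C,\ c\neq d\}$. Every valuation of the product gives two distinct constants the same first coordinate, so $\emptyset\der_{\Mt_1\ast\Mt_2}\Delta$.

Now expand $\Et_{\{0,1\}\uplus C}$ to a matrix $\Et$ by interpreting each $c\in C$ as $\{c\}$. Then $\emptyset\not\der_\Et\Delta$. We have ${\der_{\Mt_2}}\subseteq{\der_\Et}$, since every map $L_2\to\{0,1\}$ is a valuation of $\Mt_2$. We also have ${\der_{\Mt_1}}\subseteq{\der_\Et}$, since the countably many values that a valuation of $\Et$ takes on $L_1$ can be renamed injectively into $\nats$, keeping $0$ and $1$ fixed. Hence $\tuple{\emptyset,\Delta}$ is not in the combination, and Theorem~\ref{thm:multiple} fails.\hfill$\triangle$
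\end{example}

The next example shows the cut at work, and also what has to change for single conclusions.

\begin{example}\label{ex:andor}(Conjunction and disjunction).\\
Let $\Mt_1$ and $\Mt_2$ be the Boolean matrices for $\wedge$ and for $\vee$. Their strict product is a copy of the Boolean matrix for both connectives, so it validates the inference from $p\vee(p\wedge p)$ to $p$. An exhaustive dilution of this inference has $p\wedge p$ on one of its sides. If it is on the left, we have a dilution of $p\wedge p\der_{\Mt_1}p$. If it is on the right, we have a dilution of an instance of $p\vee q\der_{\Mt_2}p,q$.

The latter inference needs both of its conclusions, and so it is not available in $\vdash_{\Mt_2}$. Indeed, $p$ does not follow from $p\vee(p\wedge p)$ in the single-conclusion combination~\cite[Example~27]{modular}.\hfill$\triangle$
\end{example}

\subsection{The single-conclusion case}

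In view of Example~\ref{ex:andor}, we want factors in which no valid inference needs more than one of its conclusions. Each of the following notions provides them.

\begin{definition}[\cite{disjoint,modular}]
Let $\Mt=\tuple{V,D,\cdot_\Mt}$ be a $\Sigma$-PNmatrix.
\begin{itemize}
\item $\Mt$ is \emph{saturated} if every consistent theory of $\vdash_\Mt$ is $v^{-1}(D)$ for some valuation $v$ of $\Mt$.
\item The \emph{$\omega$-power} $\Mt^\omega$ has as values the sequences $x=\tuple{x(i)}_{i\in\nats}$ in $V$, designates the sequences that lie entirely in $D$, and has
$$c_{\Mt^\omega}(x_1,\dots,x_n)=\prod_{i\in\nats}c_\Mt(x_1(i),\dots,x_n(i)).$$
\end{itemize}
\end{definition}

A valuation of $\Mt^\omega$ is thus a sequence $\tuple{v_i}_{i\in\nats}$ of valuations of $\Mt$, and it designates a formula exactly when every $v_i$ does.

The next lemma is essentially known (see~\cite{disjoint} and~\cite[Section~2.5]{fragments}), and this use of direct products goes back to McKinsey~\cite{mckinsey}. We include its proof.

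\begin{lemma}\label{lem:split}
Let $\Mt$ be a $\Sigma$-PNmatrix. Suppose that $\Mt'=\Mt^\omega$, or that $\Mt'=\Mt$ is saturated. For all $\Gamma,\Delta\subseteq L_\Sigma(P)$ with $\Delta\neq\emptyset$,
$$\Gamma\der_{\Mt'}\Delta\quad\text{if and only if}\quad\Gamma\vdash_\Mt B\text{ for some }B\in\Delta.$$
\end{lemma}

\begin{proof}
Suppose that $\Gamma\vdash_\Mt B$ with $B\in\Delta$. Every valuation of $\Mt$ that designates all of $\Gamma$ designates $B$, and so the same holds for every sequence of such valuations. In both cases, $\Gamma\der_{\Mt'}\Delta$.

Suppose now that $\Gamma\not\vdash_\Mt B$ for all $B\in\Delta$. If $\Mt'=\Mt^\omega$, write $\Delta=\{B_i:i\in\nats\}$, with repetitions if necessary, and choose a countermodel $v_i$ to each $\tuple{\Gamma,\{B_i\}}$ in $\Mt$. Then $\tuple{v_i}_{i\in\nats}$ is a countermodel to $\tuple{\Gamma,\Delta}$. If $\Mt'=\Mt$ is saturated, note that the theory $\Gamma^{\vdash_\Mt}$ is disjoint from $\Delta$, and hence consistent. A valuation that designates exactly this theory is a countermodel to $\tuple{\Gamma,\Delta}$.
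\end{proof}

Theorems~21 and~25 of~\cite{modular} can now be proved together.

\begin{theorem}\label{thm:single}
For each $k\in\{1,2\}$, suppose that $\Mt'_k=\Mt_k^\omega$, or that $\Mt'_k=\Mt_k$ is saturated. Then
$$\tuple{\Sigma_1,\vdash_{\Mt_1}}\bullet\tuple{\Sigma_2,\vdash_{\Mt_2}}=\tuple{\Sigma_1\cup\Sigma_2,\vdash_{\Mt'_1\ast\Mt'_2}}.$$
In particular, the combination is always characterized by $\Mt_1^\omega\ast\Mt_2^\omega$, and it is characterized by $\Mt_1\ast\Mt_2$ when both PNmatrices are saturated.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:split} for singletons, and by~\eqref{eq:sound}, we have ${\vdash_{\Mt_k}}={\vdash_{\Mt'_k}}\subseteq{\vdash_{\Mt'_1\ast\Mt'_2}}$ for both values of $k$. Let $\tuple{\Sigma_1\cup\Sigma_2,\vdash}$ be any logic containing $\vdash_{\Mt_1}$ and $\vdash_{\Mt_2}$. Suppose that $\Gamma\vdash_{\Mt'_1\ast\Mt'_2}A$, but that $A$ is not in the theory $\Theta=\Gamma^\vdash$.

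The exhaustive inference $\tuple{\Theta,L\setminus\Theta}$ is then valid in $\Mt'_1\ast\Mt'_2$, by dilution. By Lemma~\ref{lem:exhaustive}, it equals $\tuple{\Gamma_0^\sigma,\Delta_0^\sigma}$, where $\Gamma_0\der_{\Mt'_k}\Delta_0$ for some $k$. As $A\in\Delta_0^\sigma$, the set $\Delta_0$ is not empty, and Lemma~\ref{lem:split} gives $B\in\Delta_0$ with $\Gamma_0\vdash_{\Mt_k}B$. Hence $\Gamma_0\vdash B$, and $\Theta\vdash B^\sigma$ by~(S). But $B^\sigma\in L\setminus\Theta$, which is impossible because $\Theta$ is a theory.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have obtained the semantics of combined logics of~\cite{modular} from a single property of strict products, Lemma~\ref{lem:exhaustive}. The two kinds of logic differ only in how it is used: for every subset $\Theta$ of the language in Theorem~\ref{thm:multiple}, and for the one subset $\Theta=\Gamma^\vdash$ in Theorem~\ref{thm:single}. Shared connectives and partiality need no separate treatment, since every valuation is defined on the whole language at once and none has to be extended. Compactness plays no role.

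Two further facts can be read off the proofs. First, the last paragraph of the proof of Theorem~\ref{thm:single} shows that $\tuple{\Theta,L\setminus\Theta}$ has a countermodel for every consistent theory $\Theta$ of the combination. This recovers the observation of~\cite{modular} that $\Mt'_1\ast\Mt'_2$ is saturated. Second, nothing depends on there being two factors. For a non-empty countable family of PNmatrices, take as values of the strict product the tuples whose coordinates are all designated or all undesignated. Both theorems then hold with the same proofs, with $k$ ranging over the family.

\end{document}
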